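# Pythagorean fields and Right Angled Artin Groups: a direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamza, Maire, Mináč and Tân proved that the maximal pro-2 Galois group of a field is a $\Delta$-Right Angled Artin group exactly when the field is formally real, Pythagorean and of finite type. They also proved that the underlying graph then determines the group. We give a short proof of their theorem from textbook material. It uses no filtration, no graded algebra and no Kurosh theorem. It does not assume the Jacob–Mináč structure theorem either: we prove the part that we need.

---

It is not known which pro-$p$ groups are Galois groups of maximal $p$-extensions of fields. For Pythagorean fields with finitely many square classes, Jacob [Ja] and Mináč [Mi] described the maximal pro-2 Galois group recursively. Their work followed that of Bröcker, Craven and Kula, and we refer to [E3] for the history. In another direction, Snopce and Zalesskii [SZ] determined which pro-$p$ Right Angled Artin Groups (RAAGs) occur. Hamza, Maire, Mináč and Tân [HMMT] joined these two lines of work. This paper gives a simpler proof of their main theorem.

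### The class of $\Delta$-RAAGs

Let $\Gamma$ be a finite simple graph on the vertices $1,\dots,d$, with $d\geq 0$. The pro-2 RAAG $G_\Gamma$ has generators $x_1,\dots,x_d$ and a relation $[x_i,x_j]=1$ for each edge $\{i,j\}$. Let $\Delta=\langle x_0\rangle$ have order 2. Following [HMMT], a *$\Delta$-RAAG with underlying graph $\Gamma$* is a semi-direct product $G_\Gamma\rtimes\Delta$ in which
$$x_0x_ix_0=z_i^{-1}x_i^{-1}z_i\quad\text{for some } z_i\in G_\Gamma\qquad(1\le i\le d).\tag{conj}$$

We call $G_\Gamma$ the *even subgroup*, and the other elements *odd*. The odd elements are the $zx_0$ with $z\in G_\Gamma$. So (conj) just says that *each $x_i$ is inverted by some odd element*, and we never need to compute the $z_i$.

### The result

For a field $K$, let $G_K$ be the Galois group of its maximal 2-extension, and put $L=K(\sqrt{-1})$. The field $K$ is *RPF* (formally real Pythagorean of finite type) if $-1$ is not a square, sums of squares are squares, and $K^\times/K^{\times2}$ is finite. Such a field gives an exact sequence
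$$1\to G_L\to G_K\to\Delta\to1.\tag{1}$$

**Theorem 1** ([HMMT, Theorem 1]). *Let $K$ be a field.*

1. *If $K$ is RPF, then the sequence (1) splits, $G_L$ is a RAAG and $G_K$ is a $\Delta$-RAAG.*
2. *If $G_K$ is a $\Delta$-RAAG, then $K$ is RPF.*
3. *If $G_K$ and $G_{K'}$ are $\Delta$-RAAGs with underlying graphs $\Gamma$ and $\Gamma'$, then $G_K\simeq G_{K'}$ if and only if $\Gamma\simeq\Gamma'$.*

The proof in [HMMT] starts from the Jacob–Mináč theorem. It adds four further tools, which we replace as follows.

| Step | In [HMMT] | Here |
|---|---|---|
| Splitting of (1) | Comparison with SAP and superpythagorean fields | A real closure |
| Coproducts | The profinite Kurosh theorem | A change of generators |
| The converse | Third Zassenhaus quotients and the Mináč–Spira theory | One cyclic quartic extension |
| Recovering $\Gamma$ | Zassenhaus filtrations, Koszul duality and the isomorphism theorem for graph algebras | The commutator pairing and conjugacy of tori |

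A reader who grants the Jacob–Mináč theorem, as [HMMT] does, can skip §2.2 and §2.3. These two subsections prove the decomposition of $G_K$ directly. They use neither Marshall's classification of spaces of orderings nor Merkurjev's theorem.

Besides basic Galois theory and the basic theory of ordered fields and quadratic forms, we quote four general facts. Here $H^n(G)=H^n(G,\mathbb F_2)$.

**(F1)** Let $K$ have a valuation with maximal ideal $\mathfrak m$, value group $\Lambda$ and residue field $k$ of characteristic 0. If $1+\mathfrak m\subset K^{\times2}$, then $G_K\simeq\mathbb Z_2^n\rtimes G_k$. Here $n=\dim_{\mathbb F_2}\Lambda/2\Lambda$, and $G_k$ acts by the cyclotomic character [E2, 18.2.4, 22.1.2, 22.1.3].

**(F2)** A pro-2 group $G$ is the coproduct of its closed subgroups $G_1,\dots,G_m$ if the restriction $H^n(G)\to\bigoplus_iH^n(G_i)$ is bijective for $n=1$ and injective for $n=2$ [NSW, §IV.1].

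**(F3)** Let $M$ be a field of characteristic $\ne2$ and $a,b,c\in M^\times$. A Brauer class of $M$ split by a quadratic extension is the class of a quaternion algebra [GS, §4.7]. The algebra $(-b,-c)_M$ is split if and only if $\langle b,c,bc\rangle$ is isotropic. It is split by $M[T]/(T^2-a)$ if and only if $\langle a,b,c,bc\rangle$ is isotropic over $M$ [La, III.2.7, III.4.1].

**(F4)** The maximal tori of a linear algebraic group over an algebraically closed field are conjugate [Bo, 11.3].

### Earlier work

The formulas of Proposition 1.1, including the generator $t$, come from [HMMT]. So does the idea of comparing connected components in Proposition 1.3.

Lemma 1.2 is a pro-2 form of theorems of Kim, Makar-Limanov, Neggers and Roush [KMNR] and of Droms [Dr]; see also [HQ]. Its proof borrows the use of maximal tori from the isomorphism problem for monoid rings [Gu]. Generation by involutions goes back to Becker [Be], and the quartic criterion to Diller and Dress [DD].

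The plan of §2.2 and §2.3 is classical: pass to a residue field, then separate independent orderings [Ja, E1]. Obtaining coproducts from approximation and a local–global principle is also classical [He, JW]. Lemma 2.6 is a case of Stone's approximation theorem, and Lemma 2.9 uses Scharlau's transfer. We claim no priority for these ideas. Our contribution is a short and complete route to Theorem 1.

## List of notations

Subgroups are closed, and generation is topological.

| Symbol | Description |
|---|---|
| $\amalg$, $\sqcup$ | Coproduct of pro-2 groups, disjoint union of graphs. |
| $C\Gamma$ | The cone over $\Gamma$: add one vertex adjacent to all the others. |
| $\Omega$ | The maximal 2-extension of $K$. For $K\subset M\subset\Omega$ we have $G_M=\mathrm{Gal}(\Omega/M)$. |
| $M^2$ | The set of squares of a field $M$, including 0. |
| $\lvert x\rvert_P$, $\tau_P$ | The absolute value (in $K$) and the topology given by an ordering $P$ of $K$. |

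## 1. Preliminary results on $\Delta$-RAAGs

This section contains the group theory that we need.

### 1.1. Two operations

**Proposition 1.1.** *Let $G=H\rtimes\langle s\rangle$ and $G'=H'\rtimes\langle s'\rangle$ be $\Delta$-RAAGs, with $H=G_\Gamma$ and $H'=G_{\Gamma'}$.*

*(i) Let $H$ act trivially on $\mathbb Z_2$, and $s$ by inversion. Then $\mathbb Z_2\rtimes G$ is a $\Delta$-RAAG with graph $C\Gamma$ and even subgroup $\mathbb Z_2\times H$.*

*(ii) The group $G\amalg G'$ is a $\Delta$-RAAG with graph $\Gamma\sqcup\Gamma'\sqcup\{\mathrm{point}\}$. Its parity extends the parities of $G$ and $G'$.*

*Proof.* Part (i) is immediate. For (ii), let $N=H\amalg H'\amalg\langle t\rangle$ with $\langle t\rangle\simeq\mathbb Z_2$. This is the RAAG of the stated graph. For $h\in H$ and $h'\in H'$, the formulas
$$\delta(h)=shs,\qquad \delta(h')=t\,(s'h's')\,t^{-1},\qquad\delta(t)=t^{-1}$$
define an automorphism $\delta$ of $N$ of order 2. In $N\rtimes\langle\delta\rangle$, the element $\delta t$ is an involution which acts on $H'$ as $s'$ does. Hence the assignments
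$$s\mapsto\delta,\quad s'\mapsto\delta t\qquad\text{and}\qquad\delta\mapsto s,\quad t\mapsto ss',$$
with the identity on $H$ and $H'$, define inverse isomorphisms between $G\amalg G'$ and $N\rtimes\langle\delta\rangle$. Odd elements of $G$ and $G'$ stay odd, and $\delta$ inverts $t$. So every generator of $N$ is inverted by an odd element. ∎

We call a $\Delta$-RAAG *elementary* if it is built from $\Delta$ by finitely many of these two operations.

### 1.2. The underlying graph

**Lemma 1.2.** *If $G_\Gamma\simeq G_{\Gamma'}$, then $\Gamma\simeq\Gamma'$.*

*Proof.* Put $H=G_\Gamma$, and let $e_i$ be the image of $x_i$ in $H^{\rm ab}=\mathbb Z_2^d$. Let $W_\Gamma$ be the kernel of the commutator map
$$\textstyle\bigwedge^2H^{\rm ab}\to[H,H]/[H,[H,H]].$$
It contains $e_i\wedge e_j$ for every edge $\{i,j\}$. If $\{i,j\}$ is not an edge, send $x_i,x_j$ to the standard generators of the Heisenberg group over $\mathbb Z_2$, and the other generators to 1. This shows that the coefficient of $e_i\wedge e_j$ vanishes on $W_\Gamma$. So $W_\Gamma$ is spanned by the $e_i\wedge e_j$ with $\{i,j\}$ an edge.

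An isomorphism $G_\Gamma\simeq G_{\Gamma'}$ thus gives $g\in \mathrm{GL}_d(\mathbb Z_2)$ with $gW_\Gamma=W_{\Gamma'}$. Extend scalars to $\overline{\mathbb Q}_2$. The diagonal torus $T$ stabilizes both subspaces. Hence $T$ and $gTg^{-1}$ are maximal tori of the stabilizer of $W_{\Gamma'}$ in $\mathrm{GL}_d$. By (F4), there is $h$ in this stabilizer such that $hg$ normalizes $T$. Then $hg$ is a monomial matrix taking $W_\Gamma$ to $W_{\Gamma'}$. Its permutation is an isomorphism $\Gamma\to\Gamma'$. ∎

**Proposition 1.3.** *Two elementary $\Delta$-RAAGs with isomorphic graphs are isomorphic, by an isomorphism preserving parity.*

*Proof.* An elementary $\Delta$-RAAG $G$ is a coproduct of $a$ copies of $\Delta$ and of $b$ groups $\mathbb Z_2\rtimes G_j$, with each $G_j$ elementary. The proof of Proposition 1.1 gives $\mathbb Z_2\rtimes\Delta\simeq\Delta\amalg\Delta$, with parity preserved. So we may assume that the graph $\Gamma_j$ of each $G_j$ is nonempty. The graph of $G$ is then
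$$\Gamma=C\Gamma_1\sqcup\dots\sqcup C\Gamma_b\sqcup\{a+b-1\text{ isolated vertices}\}.\tag{2}$$
The cones in (2) are exactly the components with at least two vertices. A cone determines its base, since two vertices adjacent to all the others can be exchanged by an automorphism. Hence $\Gamma$ determines $b$, $a$ and the graphs $\Gamma_j$ up to order. We conclude by induction on the number of vertices. ∎

## 2. Pythagorean fields

In this section we prove parts 1 and 2 of Theorem 1, in a more precise form.

**Theorem 2.1.** *For a field $K$, the following are equivalent:*

*(i) $K$ is RPF;*

*(ii) $G_K$ is an elementary $\Delta$-RAAG;*

*(iii) $G_K$ is a $\Delta$-RAAG.*

*In that case (1) splits, and every $\Delta$-RAAG structure on $G_K$ has even subgroup $G_L$.*

### 2.1. Quartic extensions and involutions

**Lemma 2.2.** *If $G_K$ is a $\Delta$-RAAG, then $K$ is RPF.*

*Proof.* In characteristic 2 the group $G_K$ is free pro-2 [Se, II.2.2], so it has no involution. Hence $\operatorname{char}K\neq2$. By (conj), $G_K^{\rm ab}$ is finite, nontrivial and of exponent 2. So $K^\times/K^{\times2}$ is finite and nontrivial, and $K$ has no cyclic extension of degree 4.

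Suppose that $a=1+c^2$ is not a square. The norm of $a+\sqrt a$ is $ac^2$, so $K\big(\sqrt{a+\sqrt a}\big)/K$ is cyclic of degree 4, which is impossible. Thus sums of squares are squares. If $-1$ were a square, then so would be every $x=\left(\frac{x+1}2\right)^2-\left(\frac{x-1}2\right)^2$. ∎

Until the end of §2.3, the field $K$ is RPF. Its set $X$ of orderings is nonempty. It is also finite, since an ordering is determined by a character of $K^\times/K^{\times2}$. Totally positive elements are sums of squares by Artin's theorem, so
$$K^{\times2}=\{x\in K : x>_P0\text{ for all }P\in X\}.\tag{3}$$

For $P\in X$, choose a real closure of $(K,P)$ in an algebraic closure of $\Omega$. Let $R_P$ be its intersection with $\Omega$. Every positive element of $R_P$ is a square in $R_P$. Complex conjugation over the real closure restricts to an involution $\sigma_P\in G_K$, which inverts the roots of unity.

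**Lemma 2.3.** *The $\sigma_P$ generate $G_K$, and each of them splits (1). The cyclotomic character of $G_K$ has image $\{\pm1\}$ and kernel $G_L$. Any $\Delta$-RAAG structure on $G_K$ has even subgroup $G_L$.*

*Proof.* By (3), no quadratic extension of $K$ is fixed by all the $\sigma_P$. So they generate the pro-2 group $G_K$. They lie outside $G_L$ and invert the roots of unity. This gives the splitting and the cyclotomic character.

Let $H$ be the even subgroup of a $\Delta$-RAAG structure. Since $H^{\rm ab}$ is torsion-free, any involution of $H$ lies in $[H,H]\subset G_L$. So every $\sigma_P$ is odd. The maps $G_K\to\Delta$ with kernels $H$ and $G_L$ therefore agree on generators, and $H=G_L$. ∎

### 2.2. Semi-direct products

For $P\in X$, let $\mathcal O_P$ be the ring of all $x\in K$ such that $|x|_P\le_P n$ for some integer $n$. Let $\mathcal O(K)$ be the set of products $\prod_{P\in X}a_P$ with $a_P\in\mathcal O_P$.

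**Proposition 2.4.** *There is an RPF field $k$ with $\mathcal O(k)=k$, and with no more square classes than $K$, such that $G_K\simeq\mathbb Z_2^n\rtimes G_k$. Here $n\ge0$ is finite and $G_k$ acts by the cyclotomic character.*

*Proof.* The set $\mathcal O=\mathcal O(K)$ is closed under multiplication and contains every $\mathcal O_P$. If $x,y\in\mathcal O$ and $|x|_P\le_P|y|_P\neq0$, then $x+y=y(1+x/y)\in\mathcal O$. So $\mathcal O$ is a ring. As it contains the unit interval of every $P$, it is a valuation ring, convex for every $P$.

Let $\mathfrak m$ be its maximal ideal and $k$ its residue field. An element $x\in\mathfrak m$ satisfies $|x|_P<_P1$ for every $P$. So (3) gives $1+\mathfrak m\subset K^{\times2}$.

By convexity, each $P$ induces an ordering $\bar P$ of $k$. The residue map sends $\mathcal O_P$ into $\mathcal O_{\bar P}$, so $\mathcal O(k)=k$. An element of $\mathcal O$ which is a square in $K$ is a square in $\mathcal O$. Hence $k$ is Pythagorean, and $k^\times/k^{\times2}$ is a quotient of the subgroup $\mathcal O^\times/\mathcal O^{\times2}$ of $K^\times/K^{\times2}$. Finally, the value group modulo 2 is a quotient of $K^\times/K^{\times2}$. We conclude by (F1). ∎

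**Lemma 2.5.** *If $\mathcal O(K)=K$ and all orderings of $K$ define the same topology, then $G_K\simeq\Delta$.*

*Proof.* A subset of an ordered field is bounded exactly when it can be scaled into any neighbourhood of 0. So all the orderings have the same bounded sets. A finite product of bounded sets is bounded, and $K$ is not. Hence some $\mathcal O_P$ is unbounded, and by convexity $\mathcal O_P=K$.

Thus $P$ is archimedean, and $\mathbb Q$ is dense in $K$. For any ordering, the set of nonnegative elements is then the closure of $\mathbb Q_{>0}$. So $X=\{P\}$, and $G_K=\langle\sigma_P\rangle$ by Lemma 2.3. ∎

### 2.3. Coproducts

Let $\tau_1,\dots,\tau_m$ be the distinct topologies among the $\tau_P$, and assume $m\geq2$. Choose an ordering $P_i$ defining $\tau_i$. Since $R_{P_i}/K$ is algebraic, $K$ is cofinal in $R_{P_i}$. So the order topology of $R_{P_i}$ induces $\tau_i$ on $K$. Let $K_i$ be the closure of $K$ in $R_{P_i}$, which is a subfield. We embed $K$ diagonally in the topological ring
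$$A=K_1\times\dots\times K_m .$$

**Lemma 2.6.** *The field $K$ is dense in $A$.*

*Proof.* Let $i\ne j$. We claim that $K$ has elements which are at once arbitrarily $P_i$-small and arbitrarily $P_j$-large. Inversion exchanges the roles of $i$ and $j$, so we may assume $\tau_j\not\subset\tau_i$. Then there are arbitrarily $P_i$-small elements outside a fixed $P_j$-interval around 0. Multiplying them by a sufficiently $P_j$-large constant proves the claim.

Fix $i$, and choose such an element $y_j$ for each $j\neq i$. Then $e_i=(1+\sum_{j\ne i}y_j^2)^{-1}$ is close to 1 for $\tau_i$ and close to 0 for the other topologies. So $\sum_i e_ia_i$ approximates any given $(a_i)\in K^m$, and $K^m$ is dense in $A$. ∎

**Lemma 2.7.** *Each $K_i^2$ is a neighbourhood of 1 in $K_i$, and the map*
$$K^\times/K^{\times2}\to\textstyle\prod_iK_i^\times/K_i^{\times2}$$
*is bijective. Each $K_i$ is RPF and has fewer square classes than $K$.*

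*Proof.* Squaring is a homeomorphism of the set of nonnegative elements of $R_{P_i}$. So $K_i^2$ is the closure of $K^2$ in $R_{P_i}$. In particular, it is closed under addition.

Let $T_i$ be the set of $x\in K^\times$ which are positive for every $P$ with $\tau_P=\tau_i$. It is $\tau_i$-open, and $\bigcap_jT_j=K^{\times2}$ by (3). We claim that
$$K^\times\cap K_i^2=T_i .$$
A nonzero $\tau_i$-limit of squares clearly lies in $T_i$. Conversely, let $x\in T_i$. By Lemma 2.6 we can approximate $x$ for $\tau_i$, and 1 for the other topologies. Good approximations lie in $\bigcap_jT_j=K^{\times2}$, so $x\in K_i^2$.

The claim gives injectivity. It also shows that $K_i^2$ contains the closure of $T_i$, which is a neighbourhood of 1 in $K_i$. So the square classes of $K_i^\times$ are open, and Lemma 2.6 gives surjectivity. The last assertion follows, since $m\ge2$ and $-1$ is a square in no $K_i$. ∎

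Let $E\subset\Omega$ be a finite extension of $K$. As $G_K$ is pro-2, $E/K$ is a tower of quadratic extensions. The ring $A_E=E\otimes_KA$ is a finite product of fields, and we give it the topology of a finite free $A$-module. By Lemma 2.6, $E$ is dense in $A_E$. By Cramer's rule, $A_E^\times$ is open and inversion is continuous.

**Lemma 2.8.** *The group $A_E^{\times2}$ is open in $A_E$.*

*Proof.* It is enough to find a continuous square root on a neighbourhood of 1, with $\sqrt1=1$. For $E=K$, Lemma 2.7 lets us take the positive root in each $K_i$. Now suppose that $E/F$ is quadratic and that $A_F$ has such a root. For $z\in A_E$ near 1, put
$$n=\sqrt{\mathrm N_{E/F}(z)},\qquad r=\sqrt{(\mathrm{Tr}_{E/F}(z)+2n)/4}.$$
Since $(z+n)^2=z\,(\mathrm{Tr}_{E/F}(z)+2n)$, we can take $\sqrt z=(z+n)/(2r)$. ∎

We call a quadratic form over $E$ *locally isotropic* if it is isotropic over each field factor of $A_E$.

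**Lemma 2.9.** *A nondegenerate, locally isotropic form $q$ over $E$ of dimension at least 3 is isotropic.*

*Proof.* We use induction on $[E:K]$. Let $\beta$ be the symmetric bilinear form with $\beta(u,u)=q(u)$. Over each factor of $A_E$, the form $q$ contains a hyperbolic plane. So there are vectors $u,v$ over $A_E$ with
$$\beta(u,v)^2-q(u)q(v)\in A_E^{\times2}.$$
By density and Lemma 2.8, we may take $u,v$ over $E$. They then span a nondegenerate, locally isotropic plane. If $E=K$, this plane is isotropic by the injectivity in Lemma 2.7.

Otherwise, write $E=F(\sqrt a)$ with $K\subset F$ and $[E:F]=2$. Enlarging the plane to a nondegenerate ternary subform and scaling, we may assume that $q$ has dimension 3 and determinant 1. Suppose that $q$ is anisotropic. We use the following observation twice.

> *Let $\varphi$ be a subform of $q$ of dimension at least 2. If $\varphi$ represents some $e\in F^\times$ over $A_E$, then it represents an element of $F^\times$ over $E$.*

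To see this, let $\lambda\colon E\to F$ be the map $x+y\sqrt a\mapsto y$. Then $\lambda\circ\varphi$ is a nondegenerate form over $F$ of dimension at least 4. A vector representing $e$ is a zero of $\lambda\circ\varphi$ over $A_F$. It is nonzero over each factor of $A_F$, because $e$ is a unit. By induction, $\lambda\circ\varphi$ is isotropic. So $\varphi$ takes a value in $F$ at a nonzero vector, and this value is nonzero since $q$ is anisotropic.

Isotropic nondegenerate forms are universal, so $q$ represents 1 over $A_E$. Hence $q\simeq\langle b\rangle\perp\varphi$ with $b\in F^\times$. As $q$ is locally isotropic, $\varphi$ represents $-b$ over $A_E$. Hence $q\simeq\langle b,c,bc\rangle$ with $b,c\in F^\times$.

By (F3), applied over each factor of $A_F$, the form $\langle a,b,c,bc\rangle$ over $F$ is locally isotropic. By induction it is isotropic. By (F3) again, $q$ is isotropic over $E$, a contradiction. ∎

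**Proposition 2.10.** *We have $G_K=G_{K_1}\amalg\dots\amalg G_{K_m}$.*

*Proof.* We apply (F2). By Kummer theory, the condition on $H^1$ is Lemma 2.7.

For $K\subset M\subset\Omega$, the Kummer sequence of $\Omega^\times$ and Hilbert 90 embed $H^2(G_M)$ in the relative Brauer group $\mathrm{Br}(\Omega/M)$. These embeddings are compatible with restriction. Suppose that a nonzero class $\alpha\in\mathrm{Br}(\Omega/K)$ is split by every $K_i$.

Some finite tower of quadratic extensions of $K$ splits $\alpha$. Let $E$ be the last field of the tower with $\alpha_E\neq0$. By (F3), $\alpha_E$ is the class of a quaternion algebra $(-b,-c)_E$. Every factor of $A_E$ contains some $K_i$, so it splits $\alpha$. Thus $\langle b,c,bc\rangle$ is locally isotropic. Lemma 2.9 now gives $\alpha_E=0$, a contradiction. ∎

### 2.4. Conclusion

*Proof of Theorem 2.1.* Clearly (ii) implies (iii), and (iii) implies (i) by Lemma 2.2. The final assertions are in Lemma 2.3.

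We prove that (i) implies (ii) by induction on the number of square classes. Write $G_K\simeq\mathbb Z_2^n\rtimes G_k$ as in Proposition 2.4. If the orderings of $k$ define a single topology, then $G_k\simeq\Delta$ by Lemma 2.5. Otherwise we apply Lemma 2.7 and Proposition 2.10 to $k$. They express $G_k$ as a coproduct of Galois groups of RPF fields with fewer square classes, and these are elementary by induction.

In both cases $G_k$ is elementary. By Lemma 2.3, its even elements act trivially on $\mathbb Z_2^n$ and its odd elements act by inversion. So $G_K$ is obtained from $G_k$ by $n$ applications of Proposition 1.1(i). ∎

## 3. Graphs and Pythagorean fields

It remains to prove part 3 of Theorem 1.

**Theorem 3.1.** *Let $G_K$ and $G_{K'}$ be $\Delta$-RAAGs with underlying graphs $\Gamma$ and $\Gamma'$, and put $L'=K'(\sqrt{-1})$. The following are equivalent:*

*(i) $G_K\simeq G_{K'}$;*

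*(ii) $G_L\simeq G_{L'}$;*

*(iii) $\Gamma\simeq\Gamma'$.*

*Proof.* By Theorem 2.1, we have $G_L=G_\Gamma$ and $G_{L'}=G_{\Gamma'}$. So (ii) and (iii) are equivalent by Lemma 1.2.

An isomorphism $G_K\to G_{K'}$ transports the $\Delta$-RAAG structure of $G_K$ to one on $G_{K'}$. By Theorem 2.1 it maps $G_L$ onto $G_{L'}$. So (i) implies (ii).

Finally, assume (ii). By Theorem 2.1, both $G_K$ and $G_{K'}$ carry elementary structures, with even subgroups $G_L$ and $G_{L'}$. The graphs of these structures are isomorphic by Lemma 1.2. Proposition 1.3 gives (i). ∎

This completes the proof of Theorem 1.

**Example 3.2.** The underlying graph of $G_K$ always has the shape (2). The square is connected and is not a cone. The union of two disjoint edges has two nontrivial components and no isolated vertex. So no $\Delta$-RAAG on either graph is a maximal pro-2 Galois group. This recovers two non-realizability statements of [HMMT].
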